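\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the convergence of the kinetic annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Journel and Monmarch\'e proved that the kinetic Langevin simulated annealing converges for slow logarithmic cooling schedules, up to the critical height and with no growth condition on $\na U$. We give a short and self-contained proof of their theorem, under slightly weaker assumptions. It needs no localization on a torus, no hypocoercive norm and no regularity of densities. Jarzynski's formula bounds both the mean energy and the total dissipation, and an elementary chaining argument turns the second bound into convergence.
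\end{abstract}

\noindent\textbf{Keywords:} simulated annealing ; kinetic Langevin diffusion ; Jarzynski's formula ; coupling

\medskip

\noindent\textbf{MSC class:} 60J60 ; 60H10

\section{Introduction and main result}

Let $U:\R^d\to\R$ be a potential to be minimized. A simulated annealing is a Markov process driven, at time $t$, by a dynamics whose equilibrium in position is proportional to $e^{-\beta_tU}$. The cooling schedule $\beta_t$ goes to infinity, so that this equilibrium concentrates near the global minimizers. The question is how slowly $\beta_t$ must grow for the process to follow.

For the overdamped Langevin diffusion on a compact manifold, the answer is due to Holley, Kusuoka and Stroock \cite{HKS}, after \cite{HS}: for $\beta_t\simeq\ln(t)/c$, the threshold for $c$ is the critical height $c^*$ of $U$. The case of $\R^d$ was treated under conditions on the derivatives of $U$ at infinity in \cite{CHS,Royer,Miclo92}, and in \cite{Zitt} by means of weak Poincar\'e inequalities. Fournier and Tardif \cite{FT} then showed that it is enough for $U$ to go to infinity and for $e^{-\alpha_0U}$ to be integrable for some $\alpha_0>0$.

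The kinetic annealing was studied by Monmarch\'e \cite{Mon} for essentially quadratic potentials, with Villani's hypocoercivity method \cite{Vil}. The same method gives convergence rates for variants of this process under global conditions on $U$, see \cite{CKP,HTW,WZ}. Journel and Monmarch\'e \cite{JM} obtained convergence under the conditions of \cite{FT}, and theirs is the only proof we know at this level of generality. They first show that the process is recurrent, and then, by a renewal argument, that it is almost surely bounded. This reduces the problem to a torus, where they combine the spectral gap estimate of \cite{HKS} with the dissipation of a modified $H^1$ norm. Gaussian bounds on the density and its gradient, and several truncations, are needed to justify these steps.

This note gives a direct proof, which does without all these steps. Its only prerequisites are the formulas of It\^o and Liouville, Girsanov's theorem and Pinsker's inequality. We consider the solution $Z=(X,Y)$ in $\R^{2d}$ of
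\begin{equation}\label{eq}
\left\{
\begin{aligned}
\dd X_t&=Y_t\,\dd t\\
\dd Y_t&=-\na U(X_t)\,\dd t-\gamma_tY_t\,\dd t+\sigma_t\,\dd B_t\,,\qquad \sigma_t=\sqrt{2\gamma_t/\beta_t}\,,
\end{aligned}
\right.
\end{equation}
where $B$ is a $d$-dimensional Brownian motion independent of $Z_0$, and we write $H(x,y)=U(x)+|y|^2/2$.

\begin{assumption}\label{hyp}
\leavevmode
\begin{itemize}
\item $U$ is $\mathcal C^2$, $\min U=0$, $U(x)\to\infty$ as $|x|\to\infty$, and $\int_{\R^d}e^{-\alpha_0U}<\infty$ for some $\alpha_0>0$.
\item $\beta$ is positive, $\mathcal C^1$ and non-decreasing. As $t\to\infty$, $\beta_t\to\infty$, $\beta_t'\to0$ and $\limsup\beta_t/\ln t\leqslant1/c$, for some $c>0$.
\item $\gamma$ is continuous, and $\kappa\leqslant\gamma_t\leqslant L\beta_t$ for some constants $\kappa,L>0$.
\item The critical height
\[c^*=\sup_{x_1,x_2\in\R^d}\ \inf_{\xi}\Big\{\max_{[0,1]}U\circ\xi-U(x_1)-U(x_2)\Big\}\]
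is finite, where $\xi:[0,1]\to\R^d$ ranges over continuous paths from $x_1$ to $x_2$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{Th}
Suppose that Assumption~\ref{hyp} holds with $c>c^*$. Then, whatever the law of $Z_0$,
\[\forall\,\delta>0,\qquad \PP\big(H(Z_t)\geqslant\delta\big)\underset{t\to\infty}{\longrightarrow}0\,.\]
\end{theorem}

This contains \cite[Theorem 1]{JM}. There, $U$ is $\mathcal C^\infty$, $\beta_t=\ln(e^{c\beta_0}+t)/c$, $\gamma_t\geqslant\kappa$ and $\gamma_t'\leqslant1/(\kappa(1+t))$, so that $\gamma_t\leqslant(\gamma_0/\beta_0+c/\kappa)\beta_t$. Here no condition on $\gamma'$ is needed, and schedules slower than logarithmic are allowed. We do not revisit the non-convergence results of \cite{JM} for fast schedules.

Each of our tools has a precedent. Lemma~\ref{jar} is one half of Jarzynski's identity \cite{Jar} in its Feynman--Kac form, see \cite{HuSz} and \cite[Chapter 4]{LRS}. The bound in Lemma~\ref{energy} and its Gronwall argument are those of \cite[Section 3]{FT}, adapted to \eqref{eq} in \cite{JM}; in both works they come from an entropy computation. Lemma~\ref{dissip} is close to Miclo's lower bound on the one-step entropy decay of a Markov chain by a Dirichlet form of the square root of the density \cite{Miclo97}. The coupling in Lemma~\ref{coupling} is that of Guillin and Wang \cite{GW}, and we use it through a one-step overlap, as in \cite{Lov}. Proposition~\ref{poin} is the path argument of \cite{HS,HKS}, applied to a pointwise gradient in the sense of Haj\l asz \cite{Haj}. What we add are two observations. First, the energy bound of \cite{FT} is \emph{small} for a process started from a cold Gibbs measure, so it is enough to compare the process with equilibrium along some sequence of times. Second, the dissipation, which is discarded in the derivation of that bound, provides such a sequence.

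Section~\ref{main} contains the proof of Theorem~\ref{Th}, except for two lemmas of stochastic calculus which are established in Section~\ref{aux}.

\section{Main steps of the proof}\label{main}

The argument runs as follows. Start the process at equilibrium. Its mean energy stays bounded, and so its total dissipation up to time $N$ is $O(\beta_N)$. Hence there are times $n$ at which the dissipation is $O(\beta_n/n)$. On a sublevel set of $H$, a Poincar\'e inequality holds with a constant of order $e^{c^*\beta_n}$. Since $c>c^*$, the density of $Z_n$ with respect to the Gibbs measure is nearly constant on this set at those times. From then on the energy remains low. A coupling finally removes the restriction on the initial law.

Assumption~\ref{hyp} is in force throughout. It is invariant under time shifts, and the initial law in Theorem~\ref{Th} is arbitrary, so we may and do assume that $\beta_0>\alpha_0$. We write $\PP_{s,z}$ and $\E_{s,z}$ for the process started from $z$ at time $s$, and $|S|$ for the Lebesgue measure of a set $S$. For $\beta\geqslant\alpha_0$ and $0\leqslant s\leqslant t$, set
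\[\cZ_\beta=\int_{\R^{2d}}e^{-\beta H},\qquad m_t(\dd z)=e^{-\beta_tH(z)}\dd z,\qquad \mu_t=\frac{m_t}{\cZ_{\beta_t}},\qquad W_{s,t}=\int_s^t\beta_r'H(Z_r)\,\dd r\,.\]
Note that $W_{s,t}\geqslant0$.

\subsection{Energy bounds}

By It\^o's formula, the drift of $H(Z_t)$ is $d\gamma_t/\beta_t-\gamma_t|Y_t|^2\leqslant dL$. Stopping at $\tau_R=\inf\{t\geqslant s:H(Z_t)\geqslant R\}$ and letting $R\to\infty$, we find as usual that the process does not explode and that
\begin{equation}\label{ito}
\PP_{s,z}(\tau_R\leqslant t)\leqslant\frac{H(z)+dL(t-s)}{R}\,,\qquad \E_{s,z}H(Z_t)\leqslant H(z)+dL(t-s)\,.
\end{equation}
The Gibbs measures enter the proof only through the next inequality, proved in Section~\ref{sec:jar}.

\begin{lemma}\label{jar}
For all $0\leqslant s\leqslant t$ and all measurable $\varphi\geqslant0$,
\[\int\E_{s,z}\big[e^{-W_{s,t}}\varphi(Z_t)\big]\,m_s(\dd z)\leqslant\int\varphi\,\dd m_t\,.\]
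\end{lemma}

\begin{lemma}\label{energy}
If the process starts at time $s$ with law $\mu_s$, then
\[\sup_{t\geqslant s}\E H(Z_t)\leqslant\varepsilon_s:=\frac{\ln(\cZ_{\alpha_0}/\cZ_{\beta_s})}{\beta_s-\alpha_0}\,.\]
Moreover, $\varepsilon_s\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Since $\beta_s>\alpha_0$, $H$ is $\mu_s$-integrable, so $u(t)=\E H(Z_t)$ is locally bounded by \eqref{ito}. Lemma~\ref{jar} with $\varphi=e^{(\beta_t-\alpha_0)H}$ reads
\[\E\exp\big((\beta_t-\alpha_0)H(Z_t)-W_{s,t}\big)\leqslant\cZ_{\alpha_0}/\cZ_{\beta_s}\,.\]
By Jensen's inequality,
\[(\beta_t-\alpha_0)u(t)\leqslant v(t):=\ln(\cZ_{\alpha_0}/\cZ_{\beta_s})+\int_s^t\beta_r'u(r)\,\dd r\,.\]
Thus $v'=\beta'u\leqslant\beta'v/(\beta-\alpha_0)$ almost everywhere, so $v/(\beta-\alpha_0)$ is non-increasing, and $u(t)\leqslant v(s)/(\beta_s-\alpha_0)=\varepsilon_s$. Finally, for any $\eta>0$ we have $\cZ_\beta\geqslant e^{-\beta\eta}|\{H\leqslant\eta\}|$, whence $\limsup\varepsilon_s\leqslant\eta$.
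\end{proof}

\subsection{Total dissipation}

From now on, and until the last step of the proof, $Z_0$ has law $\mu_0$. Lemma~\ref{jar}, applied to indicators of null sets, shows that the law of $Z_n$ is absolutely continuous for each $n\in\N$. We write it as $g_n^2m_n$, where $g_n:\R^{2d}\to\R_+$ is a Borel function and $g_0=\cZ_{\beta_0}^{-1/2}$. Introduce the kernels
\[P_n(z,F)=\PP_{n,z}(Z_{n+1}\in F)\,,\qquad Q_n(z,F)=\E_{n,z}\big[e^{-W_{n,n+1}}\one_F(Z_{n+1})\big]\leqslant P_n(z,F)\,.\]
The local and total dissipation of the step from $n$ to $n+1$ are
\[\cE_n(z)=\int\big(g_n(z)-g_{n+1}(w)\big)^2Q_n(z,\dd w)\,,\qquad D_n=\int\cE_n\,\dd m_n\,.\]

\begin{lemma}\label{dissip}
For all $N\geqslant1$, $\ \sum_{n<N}D_n\leqslant2\varepsilon_0\beta_N$.
\end{lemma}

\begin{proof}
Let $G_n=g_n(Z_n)$, which is almost surely positive, and expand the square in $D_n$. We have $\int g_n^2\,Q_n1\,\dd m_n\leqslant1$, and $\int Q_n(g_{n+1}^2)\,\dd m_n\leqslant\int g_{n+1}^2\dd m_{n+1}=1$ by Lemma~\ref{jar}. By the Markov property, $\int g_n\,Q_ng_{n+1}\,\dd m_n=\E[e^{-W_{n,n+1}}G_{n+1}/G_n]$. Hence
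\[D_n\leqslant2\,\E\Big[1-e^{-W_{n,n+1}}\frac{G_{n+1}}{G_n}\Big]\,.\]
Using twice that $\ln x\leqslant x-1$, almost surely,
\[2\sum_{n<N}\Big(1-e^{-W_{n,n+1}}\frac{G_{n+1}}{G_n}\Big)\leqslant2W_{0,N}+\ln\frac{G_0^2}{G_N^2}\leqslant2W_{0,N}+\frac{G_0^2}{G_N^2}-1\,.\]
It remains to take expectations: $\E W_{0,N}\leqslant\varepsilon_0\beta_N$ by Lemma~\ref{energy}, and $\E[G_N^{-2}]=m_N(g_N>0)\leqslant\cZ_{\beta_0}=G_0^{-2}$.
\end{proof}

\subsection{A Poincar\'e inequality on sublevel sets}

Although the noise is degenerate, $\cE_n$ controls the variations of $g_n$ in all directions. The reason is that two trajectories started close to each other can be merged in unit time. For probability measures, write $\|\nu-\nu'\|_{\TV}=\sup_F|\nu(F)-\nu'(F)|$. The following is proved in Section~\ref{sec:coupling}.

\begin{lemma}\label{coupling}
Given $A>0$ and $\eta\in(0,1)$, there is $C>0$ such that, for all $n\in\N$ and all $z,z'$ with $H(z)\leqslant A$ and $|z-z'|\leqslant1$,
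\[\|P_n(z,\cdot)-P_n(z',\cdot)\|_{\TV}\leqslant\eta+C\beta_{n+1}|z-z'|\,.\]
\end{lemma}

\begin{lemma}\label{local}
Given $A>0$, for all $n$ large enough and all $z,z'\in\{H\leqslant A\}$ with $|z-z'|\leqslant\beta_n^{-2}$,
\[|g_n(z)-g_n(z')|\leqslant\sqrt{2\cE_n(z)}+\sqrt{2\cE_n(z')}\,.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{coupling} with $\eta=1/4$, the measure $P_n(z,\cdot)\wedge P_n(z',\cdot)$ has mass at least $3/4-C\beta_{n+1}\beta_n^{-2}$. By \eqref{ito}, the mass of $P_n(z,\cdot)-Q_n(z,\cdot)$ is at most $\E_{n,z}W_{n,n+1}\leqslant(\beta_{n+1}-\beta_n)(A+dL)$, and likewise at $z'$. Since $\beta_n\to\infty$ and $\beta_{n+1}-\beta_n\to0$, for $n$ large the measure $\nu=Q_n(z,\cdot)\wedge Q_n(z',\cdot)$ has mass at least $1/2$. The triangle inequality in $L^2(\nu)$ then gives
\[\frac{|g_n(z)-g_n(z')|}{\sqrt2}\leqslant\|g_n(z)-g_{n+1}\|_{L^2(\nu)}+\|g_n(z')-g_{n+1}\|_{L^2(\nu)}\leqslant\sqrt{\cE_n(z)}+\sqrt{\cE_n(z')}\,.\qedhere\]
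\end{proof}

\begin{proposition}\label{poin}
Given $A>0$ and $c'>c^*$, for all $n$ large enough there is $a_n\in\R$ such that
\[\int_{\{H\leqslant A\}}(g_n-a_n)^2\,\dd m_n\leqslant e^{c'\beta_n}D_n\,.\]
\end{proposition}

\begin{proof}
Note that $c^*\geqslant0$. Let $\eta=(c'-c^*)/3$ and $z_*=(x_*,0)$, where $U(x_*)=0$. Any $z=(x,y)$ is joined to $z_*$ by a continuous path in $\{H\leqslant H(z)+c^*+\eta\}$: go straight to $(x,0)$, then use the definition of $c^*$ with $x_1=x$ and $x_2=x_*$.

Below, $C$ denotes constants independent of $n$ and $z$. Tile $\R^{2d}$ by a grid of closed cubes of diameter $\beta_n^{-2}/2$, and keep those that meet the compact set $\{H\leqslant A+c^*+\eta\}$. There are at most $C\beta_n^{4d}$ of them, each has volume at least $\beta_n^{-4d}/C$, and for $n$ large $H$ oscillates by at most $\eta$ on each. In each such cube $S$, choose a point $z_S$ with $\cE_n(z_S)\leqslant|S|^{-1}\int_S\cE_n(w)\,\dd w$. Fix a cube $S_*\ni z_*$ and set $a_n=g_n(z_{S_*})$.

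Let $z\in\{H\leqslant A\}$. The path from $z$ to $z_*$ is connected, so among the cubes that it meets we can find distinct cubes $S_1,\dots,S_k$ such that $z\in S_1$, $S_i\cap S_{i+1}\neq\emptyset$ and $S_k=S_*$. They all lie in $\{H\leqslant H(z)+c^*+2\eta\}$, and consecutive points of the chain $z,z_{S_1},\dots,z_{S_k}$ are at distance at most $\beta_n^{-2}$. Apply Lemma~\ref{local}, at level $A+c^*+2\eta$, along this chain. With the Cauchy--Schwarz inequality, we get
\begin{align*}
(g_n(z)-a_n)^2&\leqslant4\cE_n(z)+16k\sum_{i=1}^k\cE_n(z_{S_i})\\
&\leqslant4\cE_n(z)+C\beta_n^{8d}\int_{\{H\leqslant H(z)+c^*+2\eta\}}\cE_n(w)\,\dd w\\
&\leqslant4\cE_n(z)+C\beta_n^{8d}e^{\beta_n(H(z)+c^*+2\eta)}D_n\,.
\end{align*}
Multiplying by $e^{-\beta_nH(z)}$ and integrating over the bounded set $\{H\leqslant A\}$ yields the bound $(4+C\beta_n^{8d}e^{(c^*+2\eta)\beta_n})D_n$, which is at most $e^{c'\beta_n}D_n$ for $n$ large.
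\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{Th}]
\emph{Step 1: $Z_0$ has law $\mu_0$.} Fix $c'\in(c^*,c)$, $A>0$ and $K=\{H\leqslant A\}$. By Lemma~\ref{dissip}, for each $N\geqslant1$ there is an integer $n\in[N,2N)$ with $D_n\leqslant2\varepsilon_0\beta_{2N}/N$. For this $n$, we have $e^{c'\beta_n}D_n\leqslant N^{c'/c-1+o(1)}$. So, by Proposition~\ref{poin},
\[r_n:=\int_K(g_n-a_n)^2\,\dd m_n\longrightarrow0\qquad\text{along a sequence of integers }n\to\infty\,.\]
Take $n$ in this sequence, so large that $r_n\leqslant1$ and $\mu_n(K)\geqslant1-\varepsilon_n/A\geqslant1/2$. Then $a_n^2m_n(K)\leqslant2+2r_n\leqslant4$, and hence $a_n^2m_n\leqslant8\mu_n$. Since $g_n^2\leqslant2a_n^2+2(g_n-a_n)^2$, the law of $Z_n$ satisfies
\[g_n^2m_n\ \leqslant\ 16\mu_n+2(g_n-a_n)^2\one_K\,m_n+g_n^2\one_{K^c}\,m_n\,.\]
The second term has mass $2r_n$, and the third has mass $\PP(H(Z_n)>A)\leqslant\varepsilon_0/A$. We apply the Markov property at time $n$, and Lemma~\ref{energy} with $s=n$ to the first term. This gives
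\[\sup_{t\geqslant n}\PP\big(H(Z_t)\geqslant\delta\big)\leqslant\frac{16\varepsilon_n}{\delta}+2r_n+\frac{\varepsilon_0}{A}\,.\]
Letting $n\to\infty$ along the sequence, and then $A\to\infty$, proves the theorem in this case.

\emph{Step 2: any initial law.} Let $\psi_t(z)=\PP_{0,z}(H(Z_t)\geqslant\delta)$, so that $\int\psi_t\,\dd\mu_0\to0$ by Step 1. For $t\geqslant1$, the Markov property gives $|\psi_t(z)-\psi_t(z')|\leqslant\|P_0(z,\cdot)-P_0(z',\cdot)\|_{\TV}$. Given $z$ and $\eta\in(0,1)$, Lemma~\ref{coupling} thus provides a ball $V$ centered at $z$ on which $\psi_t\geqslant\psi_t(z)-2\eta$ for all $t\geqslant1$. Therefore
\[\psi_t(z)\leqslant2\eta+\frac1{\mu_0(V)}\int\psi_t\,\dd\mu_0\underset{t\to\infty}{\longrightarrow}2\eta\,.\]
Hence $\psi_t\to0$ pointwise, and dominated convergence ends the proof.
\end{proof}

\section{Auxiliary results}\label{aux}

\subsection{Time reversal}\label{sec:jar}

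\begin{proof}[Proof of Lemma~\ref{jar}]
The proof is a change of variables along the flow. Let $T=t-s$, $b_r(x,y)=(y,-\na U(x)-\gamma_ry)$ and $I_r=(0,\int_s^r\sigma_u\dd B_u)$, so that \eqref{eq} reads
\[Z_r=z+\int_s^rb_u(Z_u)\,\dd u+I_r\,.\]
For a fixed path $I$, this is an ordinary differential equation for $Z-I$. Its vector field $b_r(\cdot+I_r)$ is $\mathcal C^1$ in space, with divergence $-d\gamma_r$. Thus $z\mapsto Z_t$ is a diffeomorphism from the open set where it is defined onto an open set $O$, and its Jacobian is $\exp(-d\int_s^t\gamma)$ by Liouville's formula. To invert it, given $w\in\R^{2d}$, let $\bar Z=(\bar X,\bar Y)$ be the maximal solution of
\[\bar Z_r=w-\int_0^rb_{t-u}(\bar Z_u)\,\dd u+I_{t-r}-I_t\,,\qquad 0\leqslant r\leqslant T\,.\]
Then $w\in O$ if and only if $\bar Z$ is defined on all of $[0,T]$, and in that case $\bar Z$ is the trajectory ending at $w$, read backwards. Changing variables from $z$ to $w=Z_t$ and using Fubini's theorem, we obtain
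\begin{equation}\label{change}
\int\E_{s,z}\big[e^{-W_{s,t}}\varphi(Z_t)\big]\,m_s(\dd z)=\int\varphi(w)\,\E\big[M_T\one_{\{w\in O\}}\big]\,\dd w\,,
\end{equation}
where
\[M_r=\exp\Big(-\beta_{t-r}H(\bar Z_r)+\int_0^r\big(d\gamma_{t-u}-\beta_{t-u}'H(\bar Z_u)\big)\,\dd u\Big)\,.\]
Since $\sigma$ is deterministic, $I_{t-r}-I_t=(0,\int_0^r\sigma_{t-u}\dd\bar B_u)$, where $\bar B_u=B_{t-u}-B_t$ is a Brownian motion. So $\bar Z$ is a diffusion up to its explosion time. With all coefficients taken at time $t-r$, It\^o's formula gives
\[\dd H(\bar Z_r)=\big(\gamma|\bar Y_r|^2+d\gamma/\beta\big)\,\dd r+\sigma\bar Y_r\cdot\dd\bar B_r\,,\qquad \dd\ln M_r=-\beta\sigma\bar Y_r\cdot\dd\bar B_r-\beta\gamma|\bar Y_r|^2\,\dd r\,.\]
As $\beta\gamma=(\beta\sigma)^2/2$, $M$ is a positive local martingale. Stopping it when $\bar Z$ leaves a large ball and using Fatou's lemma, we get $\E[M_T\one_{\{w\in O\}}]\leqslant M_0=e^{-\beta_tH(w)}$. Inserting this in \eqref{change} proves the lemma.
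\end{proof}

\subsection{Coupling in unit time}\label{sec:coupling}

\begin{proof}[Proof of Lemma~\ref{coupling}]
Here $C$ denotes constants independent of $n,z,z'$. Let $p:[n,n+1]\to\R^d$ be the polynomial of degree at most three such that $(p,\dot p)$ equals $z'-z$ at time $n$ and $0$ at time $n+1$. It satisfies $|p|+|\dot p|+|\ddot p|\leqslant C|z-z'|$. Let $Z$ start from $z$ at time $n$, and let $\tau=\tau_R$ with $R=(A+dL)/\eta$, so that $\PP(\tau\leqslant n+1)\leqslant\eta$ by \eqref{ito}. For $t\in[n,n+1]$, set
\[\theta_t=\sigma_t^{-1}\big(\ddot p_t+\gamma_t\dot p_t+\na U(X_t+p_t)-\na U(X_t)\big)\one_{\{t<\tau\}}\,,\qquad B'_t=B_t+\int_n^t\theta_u\,\dd u\,.\]
Before $\tau$, the points $X_t$ and $X_t+p_t$ lie in a fixed ball, on which $\na U$ is Lipschitz. Together with $\kappa\leqslant\gamma_t\leqslant L\beta_t$, this gives
\[|\theta_t|\leqslant C\sqrt{\beta_t/\gamma_t}\,(1+\gamma_t)|z-z'|\leqslant C\beta_{n+1}|z-z'|\,.\]
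By Girsanov's theorem, $B'-B'_n$ is a Brownian motion on $[n,n+1]$ under the equivalent probability $\PP'=\exp\big(-\int_n^{n+1}\theta\cdot\dd B-\frac12\int_n^{n+1}|\theta|^2\big)\PP$. By Pinsker's inequality,
\[\|\PP-\PP'\|_{\TV}^2\leqslant\frac12\,\E\ln\frac{\dd\PP}{\dd\PP'}=\frac14\,\E\int_n^{n+1}|\theta_t|^2\,\dd t\leqslant C\beta_{n+1}^2|z-z'|^2\,.\]
Let $Z'$ solve \eqref{eq} from $z'$ at time $n$, with $B'$ in place of $B$. Under $\PP'$, the law of $Z'_{n+1}$ is $P_n(z',\cdot)$. By the choice of $\theta$, the process $Z+(p,\dot p)$ solves the same equation as $Z'$ up to time $\tau\wedge(n+1)$, from the same point. Hence $Z'_{n+1}=Z_{n+1}$ on $\{\tau>n+1\}$, and for any Borel set $F$,
\[|\PP(Z_{n+1}\in F)-\PP'(Z'_{n+1}\in F)|\leqslant\PP(\tau\leqslant n+1)+\|\PP-\PP'\|_{\TV}\leqslant\eta+C\beta_{n+1}|z-z'|\,.\qedhere\]
\end{proof}

\end{document}
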